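# Cutoff-Independent Bounds on Hadronic Molecules of Spin-3/2 Singly Charmed Baryons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boson-exchange predictions for molecules of two spin-3/2 charmed baryons depend on an adjustable cutoff. We derive bounds that hold for any mesons, couplings and form factors, provided the force is additive in the light quarks. The singlet nucleon-nucleon scattering parameters, together with the absence of a $\Lambda_c\Lambda_c$ bound state, force at least one of $\Sigma_c^*\Sigma_c^*[1(3^+),2(0^+),2(2^+)]$ to bind. With all partial waves coupled, the $\Omega_c^*\Omega_c^*$ binding energy is at most $4/9$ of the $\Omega\Omega$ one. Lattice results then exclude the previously predicted $2^+$ molecule and limit the binding of the $0^+$ molecule to 0.71 MeV (1.3 MeV with errors). We also bound the binding of $\Omega_c\Omega_c$, the lowest channel with this quark content.

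## 1 INTRODUCTION

The $X(3872)$ [1] and the $T_{cc}^+$ [2] lie very close to two-hadron thresholds and are widely interpreted as relatives of the deuteron [3]. Two charmed baryons are natural candidates for further molecules, because their large mass lowers the kinetic energy.

Lee et al. studied pairs of spin-1/2 charmed baryons in the one-boson-exchange (OBE) model [4]. Yang, Meng and Zhu treated the spin-3/2 baryons and obtained ten molecular candidates, choosing a cutoff range for each [5]. They included orbital mixing for $J=0,1$, and suggested that their two $\Omega_c^*\Omega_c^*$ states might be stable.

Later calculations have not settled which of these states exist. Ling, Liu and Geng fixed the cutoff from the deuteron [6]. They found $\Sigma_c^*\Sigma_c^*[2(0^+)]$ unbound, in contrast to Ref. [5], and could not decide the $1(3^+)$ and $2(2^+)$ channels. Du et al. recently found $\Omega_c^*\Omega_c^*[0(0^+)]$ unbound in one chiral quark model and bound by 20 MeV in another [7].

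The earlier work closest to our approach is that of Frömel, Juliá-Díaz and Riska [8]. They rescaled realistic nucleon-nucleon ($NN$) potentials by quark model factors, and the existence of their $\Sigma_c\Sigma_c$ states depended on the potential chosen. Light-quark counting also underlies Refs. [9,10]. The comparison of ground states by writing one Hamiltonian as an average of others is familiar from hadron mass inequalities [11].

Here we combine these two ideas to eliminate the potential. We find exact relations with positive coefficients between charmed and light two-baryon Hamiltonians. They give inequalities between observables, valid for a whole class of models at once. To our knowledge these inequalities are new.

Section 2 defines the class of models and derives the relations among the potentials. Section 3 gives the bounds, and Section 4 compares them with earlier predictions. The appendices contain a binding criterion, the matrix elements and one variational estimate. All our numbers follow from closed formulae.

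## 2 FORMALISM

### 2.1 The Interaction

We call a model *additive* if the potential between baryons $A$ and $B$ is

$$V_{AB}=\sum_{i\in A}\sum_{k\in B}v_{ik},\tag{1}$$

where the sums run over the light quarks and $v$ is the same for all baryons. The short-ranged Hermitian operator $v_{ik}$ acts on the relative coordinate of the baryons and on the spins and flavors of quarks $i$ and $k$. It conserves angular momentum, parity, isospin and strangeness, and is symmetric under interchange of the baryons.

Otherwise $v$ is arbitrary. It may contain any number of mesons, tensor and spin-orbit forces, and flavor SU(3) breaking. The baryons have the usual quark model spin-flavor wave functions, and their widths are neglected.

Two baryons of mass $M$ have the Hamiltonian $H=p^2/M+V$. We write $B$ for the binding energy of its lowest state, with $B=0$ if there is no bound state. As in Ref. [5], $H$ acts within one pair of baryon species unless stated otherwise.

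### 2.2 Coupling Constants

Apart from recoil terms, the potentials of Ref. [5] depend on the couplings through

$$g_\sigma=\tfrac23g_{\sigma NN},\quad g_v=2\sqrt2\,g_{\rho NN},\quad \frac{g_p}{M}=\frac{6\sqrt2}{5}\frac{g_{\pi NN}}{m_N},\quad \frac{g_v+f_v}{M}=\frac{6\sqrt2}{5}\frac{g_{\rho NN}+f_{\rho NN}}{m_N}.$$

These combinations do not depend on $M$, and they come from coupling the mesons to single light quarks. For each cutoff, the static part of that model is therefore additive. (The $\eta$ factor for $\Xi_c^*\Xi_c^*$ must be read as $1/24$ for both isospins, since the $\eta$ is an isoscalar.) The recoil terms depend on $M$, and they are covered only if that dependence is neglected.

No coupling constant or cutoff enters our results. We need only the masses in Table 1.

**Table 1.** Baryon masses in MeV.

| $N$ | $\Delta$ | $\Omega$ | $\Lambda_c$ | $\Sigma_c^*$ | $\Xi_c^*$ | $\Omega_c$ | $\Omega_c^*$ |
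|---|---|---|---|---|---|---|---|
| 938.9 | 1232 | 1672.5 | 2286.5 | 2518.4 | 2645.9 | 2695.2 | 2765.9 |

The following results take the place of the couplings. Our convention is $k\cot\delta=-1/a+r_ek^2/2+\dots$

- The $NN$ ${}^1S_0$ channel has no bound state. For $np$, $a=-23.74(2)$ fm and $r_e=2.77(5)$ fm [12].
- Lattice QCD at $m_\pi\simeq146$ MeV gives $B[\Omega\Omega,0^+]=1.6(6)(^{+0.7}_{-0.6})$ MeV without the Coulomb force [13].
- Two lattice calculations at heavier pion masses find $\Omega\Omega$ with $J^P=2^+$ unbound [14,15]. Neither establishes binding in $0^+$, which could only tighten our upper bounds.
- Lattice QCD at $m_\pi\simeq303$ MeV finds a repulsive $\Lambda_c\Lambda_c$ interaction [16].

### 2.3 The Effective Interaction Potentials

**Relation to the decuplet.** In any ground-state spin-3/2 baryon, each quark spin operator $\boldsymbol\sigma_i$ acts as $\frac23\mathbf S$ (Appendix B). Let $\hat v$ denote $v$ after this replacement. It is the same operator for charmed and for decuplet baryons, so only the number of quark pairs and the flavor factors differ.

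For nonstrange quarks we write $\hat v=\hat v_0+\hat v_1\,\boldsymbol\tau_i\cdot\boldsymbol\tau_k$. Then

$$V[\Sigma_c^*\Sigma_c^*]=4(\hat v_0+y\hat v_1),\qquad V[\Delta\Delta]=9(\hat v_0+y\hat v_1).$$

Here $y=-2,-1,1$ for $\Sigma_c^*\Sigma_c^*$ with $I=0,1,2$, and $y=-\frac53,-\frac{11}9,-\frac13,1$ for $\Delta\Delta$ with $I=0,1,2,3$.

For the strange systems we label the flavor-diagonal elements of $\hat v$ by superscripts:

$$V[\Omega_c^*\Omega_c^*]=4\hat v^{ss},\qquad V[\Omega\Omega]=9\hat v^{ss},\qquad V[\Delta\Omega]=9\hat v^{us},$$

$$V[\Xi_c^*\Xi_c^*]_{I=1}=\hat v^{uu}+\hat v^{us}+\hat v^{su}+\hat v^{ss}.$$

It follows that

$$\begin{aligned}
V[\Sigma_c^*\Sigma_c^*]_{I=2}&=\tfrac49V[\Delta\Delta]_{I=3},\\
V[\Sigma_c^*\Sigma_c^*]_{I=1}&=\tfrac29V[\Delta\Delta]_{I=0}+\tfrac29V[\Delta\Delta]_{I=2},\\
V[\Xi_c^*\Xi_c^*]_{I=1}&=\tfrac19V[\Delta\Delta]_{I=3}+\tfrac29V[\Delta\Omega]+\tfrac19V[\Omega\Omega],\\
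V[\Omega_c^*\Omega_c^*]&=\tfrac49V[\Omega\Omega].
\end{aligned}\tag{2}$$

These relations hold between all Pauli-allowed partial waves of the charmed pair, where $\hat v^{us}$ and $\hat v^{su}$ have equal matrix elements. The allowed waves have $L+S$ odd in the second line and $L+S$ even in the others. In each line they are also allowed for every system on the right.

**Relation to the nucleon.** The S-wave projection of the nonstrange interaction is a scalar in spin and in isospin. Its general form is

$$v=v_c+v_\sigma\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_k+v_\tau\,\boldsymbol\tau_i\cdot\boldsymbol\tau_k+v_{\sigma\tau}\,(\boldsymbol\sigma_i\cdot\boldsymbol\sigma_k)(\boldsymbol\tau_i\cdot\boldsymbol\tau_k).$$

The matrix elements of Appendix B give

$$V[\Sigma_c^*\Sigma_c^*]=4\left(v_c+xv_\sigma+yv_\tau+xy\,v_{\sigma\tau}\right),\tag{3}$$

$$V_{NN}({}^1S_0)=9\left(v_c-\tfrac13v_\sigma+\tfrac19v_\tau-\tfrac{25}{27}v_{\sigma\tau}\right),\tag{4}$$

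with $x=-\frac53,-\frac{11}9,-\frac13,1$ for $J=0,1,2,3$. The $\Lambda_c\Lambda_c$ potential is Eq. (3) with $x=y=0$.

Each row of Table 2 lists positive weights $w_n$ for four charmed channels. Substitution shows that

$$\sum w_n=1,\quad \sum w_nx_n=-\tfrac13,\quad \sum w_ny_n=\tfrac19,\quad \sum w_nx_ny_n=-\tfrac{25}{27}.$$

For each row we therefore have the sum rule

$$\sum_nw_nV_n=\tfrac49V_{NN}({}^1S_0).\tag{5}$$

**Table 2.** Weights in Eq. (5). The labels $I(J^P)$ refer to $\Sigma_c^*\Sigma_c^*$, and $\lambda$ is defined in Eq. (8).

| Fourth channel $X$ | $w_X$ | $w_{1(3^+)}$ | $w_{2(0^+)}$ | $w_{2(2^+)}$ | $\lambda$ |
|---|---|---|---|---|---|
| $\Lambda_c\Lambda_c$ | 8/27 | 8/27 | 10/27 | 1/27 | 1.157 |
| $0(0^+)$ | 1/27 | 7/18 | 19/54 | 2/9 | 1.192 |
| $0(2^+)$ | 2/27 | 1/3 | 1/3 | 7/27 | 1.192 |
| $1(1^+)$ | 1/15 | 17/45 | 1/3 | 2/9 | 1.192 |

## 3 RESULTS

We use one variational argument throughout. Suppose that $H=\sum_nc_nH_n+\eta p^2$ with $c_n\ge0$ and $\eta\ge0$. In any normalized state $\langle H_n\rangle\ge-B_n$, so

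$$B\le\sum_nc_nB_n.\tag{6}$$

If $H$ has a bound state with root-mean-square separation $R_{rms}$, the uncertainty relation $\langle p^2\rangle\ge9/(4R_{rms}^2)$ sharpens this to

$$B+\frac{9\eta}{4R_{rms}^2}\le\sum_nc_nB_n.\tag{7}$$

### 3.1 Single Channel Calculation

We begin with the $\Sigma_c^*\Sigma_c^*$ systems.

**Result 1.** *Consider an additive model whose $NN$ ${}^1S_0$ potential has no bound state and reproduces the $np$ values of $a$ and $r_e$. Let this potential be local, and repulsive inside some radius and attractive outside it. Then at least one of the following holds:*

*(i) one of $\Sigma_c^*\Sigma_c^*[1(3^+),2(0^+),2(2^+)]$ is bound;*

*(ii) $\Lambda_c\Lambda_c$ and all three of $\Sigma_c^*\Sigma_c^*[0(0^+),0(2^+),1(1^+)]$ are bound.*

The assumed shape is that of the standard Reid and Argonne potentials [17]. Nothing is assumed about the size of the core.

To prove the result, we average the four S-wave Hamiltonians in a row of Table 2. Equation (5) gives

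$$\sum_nw_nH_n=\frac1{\bar M}\left(p^2+\lambda\,m_NV_{NN}\right),\qquad \frac1{\bar M}=\sum_n\frac{w_n}{M_n},\qquad \lambda=\frac{4\bar M}{9m_N}.\tag{8}$$

The average is thus the singlet $NN$ problem with its potential multiplied by $\lambda$. We have $\bar M=2444.9$ MeV in the first row and $2518.4$ MeV in the others.

Appendix A proves that this problem has a bound state whenever

$$1-\frac1\lambda>\frac{8r_e}{\pi^2|a|}.\tag{9}$$

The left side is 0.136 in the first row and 0.161 in the others. The right side is 0.095. By Eq. (6), $\sum w_nB_n>0$, so every row contains a bound channel. If none of the three channels common to all rows is bound, the fourth channel of each row must be. This proves Result 1.

The $nn$ parameters $(a,r_e)=(-18.9,2.75)$ fm and the Coulomb-subtracted $pp$ parameters $(-17.3,2.85)$ fm [12] give 0.118 and 0.134 on the right side. Their central values also satisfy Eq. (9), the latter narrowly.

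A single channel $\Lambda_c\Lambda_c$ bound state would stay below threshold when further channels are added. Alternative (ii) therefore conflicts with the lattice result [16], and any model that agrees with that result obeys (i).

We turn to $\Omega_c^*\Omega_c^*$. By Eq. (2), its Hamiltonian is $4/9$ of that for two $\Omega$ baryons whose mass is lowered to $\frac49M_{\Omega_c^*}=1229$ MeV. If we take the central fit to the lattice ${}^1S_0$ potential [13] as the $\Omega\Omega$ interaction, no parameter remains. Appendix C then shows that

$$\Omega_c^*\Omega_c^*[0(0^+)]\ \text{is either bound or has}\ a<-10\ \text{fm}.\tag{10}$$

### 3.2 Coupled Channel Calculation

We now include every partial wave allowed for a given $J^P$. Enlarging the space cannot raise the lowest energy, so Result 1 remains true. We also obtain upper bounds.

**Result 2.** *In every additive model and for every $J^P$,*

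$$\begin{aligned}
B[\Sigma_c^*\Sigma_c^*]_{I=2}&\le\tfrac49B[\Delta\Delta]_{I=3},\\
B[\Sigma_c^*\Sigma_c^*]_{I=1}&\le\tfrac29B[\Delta\Delta]_{I=0}+\tfrac29B[\Delta\Delta]_{I=2},\\
B[\Xi_c^*\Xi_c^*]_{I=1}&\le\tfrac19B[\Delta\Delta]_{I=3}+\tfrac29B[\Delta\Omega]+\tfrac19B[\Omega\Omega],\\
B[\Omega_c^*\Omega_c^*]&\le\tfrac49B[\Omega\Omega].
\end{aligned}\tag{11}$$

For the proof, we add the kinetic energies to Eq. (2). This gives $H=\sum c_nH_n+\eta p^2$, with the $c_n$ of Eq. (2) and

$$\eta_\Sigma=\frac1{M_{\Sigma_c^*}}-\frac4{9M_\Delta},\qquad \eta_\Xi=\frac1{M_{\Xi_c^*}}-\frac2{9M_\Delta}-\frac2{9M_\Omega},\qquad \eta_\Omega=\frac1{M_{\Omega_c^*}}-\frac4{9M_\Omega}.$$

These equal 1.41, 2.52 and 3.73 MeV fm². All are positive, so Eq. (6) applies. The heavier $\Omega$ mass of Ref. [13], 1712 MeV, would only increase $\eta_\Xi$ and $\eta_\Omega$.

**The $\Sigma_c^*\Sigma_c^*$ systems.** The first line of Eq. (11) sharpens alternative (i). Either $\Sigma_c^*\Sigma_c^*[1(3^+)]$ is bound, or there is a $\Delta\Delta$ bound state with isospin 3.

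**The $\Omega_c^*\Omega_c^*$ systems.** Since $\Omega\Omega$ is unbound in $2^+$ [14,15], there is no $\Omega_c^*\Omega_c^*[0(2^+)]$ bound state, whatever the tensor force.

For a $0^+$ bound state, Eq. (7) reads

$$B+\frac{8.39\ \text{MeV fm}^2}{R_{rms}^2}\le\tfrac49B[\Omega\Omega,0^+]=0.71\ \text{MeV}.\tag{12}$$

Hence $B\le0.71$ MeV and $R_{rms}\ge3.4$ fm. Adding the two upper lattice errors linearly relaxes these limits to 1.3 MeV and 2.5 fm. Equations (10) and (12) constrain this channel from both sides and place it at the edge of binding.

Equation (7) can also be read backwards. At a cutoff of 1.0 GeV, the form factor of Ref. [5] almost removes $\phi$ exchange, and the remaining recoil terms are small. The tabulated values there are $(B,R_{rms})=(5.2\text{ MeV},1.6\text{ fm})$ for $2^+$ and $(2.1\text{ MeV},2.5\text{ fm})$ for $0^+$. The same quark-level force would bind $\Omega\Omega$ by at least 19 MeV in $2^+$ and 7.7 MeV in $0^+$. Both values disagree with the lattice.

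For a heavy baryon above $\frac94M_\Omega\simeq3.8$ GeV, $\eta_\Omega$ is negative and the inequality reverses. Thus $B[\Omega_b^*\Omega_b^*]\ge\frac49B[\Omega\Omega]$, and the state found in Ref. [13] implies a bound $\Omega_b^*\Omega_b^*[0(0^+)]$.

**Coupling to $\Omega_c\Omega_c$.** The $\Omega_c^*\Omega_c^*$ threshold is at 5531.8 MeV. It lies above $\Omega_c\Omega_c$ at 5390.4 MeV and above $\Omega_{cc}\Omega$ at 5398 MeV, where we use the measured $\Omega_{cc}$ mass [18]. A molecule that is stable against strong decay should therefore be sought below $\Omega_c\Omega_c$.

Let $W_0(r)$ and $W_2(r)$ be the S-wave $\Omega\Omega$ potentials for $J=0$ and $2$, here taken to be local. Put $D=W_2-W_0$ and $\Delta M=M_{\Omega_c^*}-M_{\Omega_c}=70.7$ MeV. In the ${}^1S_0$ basis $(\Omega_c\Omega_c,\Omega_c^*\Omega_c^*)$, Appendix B gives

$$H=\begin{pmatrix}p^2/M_{\Omega_c}+\frac49W_0&0\\0&p^2/M_{\Omega_c^*}+\frac49W_0\end{pmatrix}+\begin{pmatrix}D/9&\sqrt2D/9\\ \sqrt2D/9&2\Delta M\end{pmatrix}.\tag{13}$$

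The transition $\Omega_c^*\Omega_c^*\to\Omega_c\Omega_c$ is fixed by the difference between the two $\Omega\Omega$ potentials. It is an open S-wave process, so the absence of strong decays of a single $\Omega_c^*$ does not make the pair stable.

The diagonal $\Omega_c\Omega_c$ potential is $\frac13W_0+\frac19W_2$. Equation (6) therefore bounds the single channel binding energy:

$$B[\Omega_c\Omega_c]\le\tfrac13B[\Omega\Omega,0^+]+\tfrac19B[\Omega\Omega,2^+]=0.53\ \text{MeV}.\tag{14}$$

The second matrix in Eq. (13) has determinant $2D(9\Delta M-D)/81$. It is positive semidefinite if

$$0\le D(r)\le9\Delta M=636\ \text{MeV}\quad\text{for all }r.\tag{15}$$

Each diagonal entry of the first matrix is at least $-\frac49B[\Omega\Omega,0^+]$. Under condition (15), the coupled S-wave system is thus bound by at most 0.71 MeV below $\Omega_c\Omega_c$. This condition is an extra assumption, which a lattice determination of $W_2$ could test.

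## 4 DISCUSSIONS AND CONCLUSIONS

We have bounded the binding energies of charmed baryon pairs without choosing a cutoff, a coupling constant or a set of mesons. Table 3 compares the outcome with earlier work.

**Table 3.** Binding energies in MeV, without coupling between different baryon pairs. The ranges from Refs. [4,5] reflect the cutoff, and the alternatives from Ref. [7] refer to its two quark models. Our limits in parentheses include the lattice errors.

| System | Earlier results | Additive models with the input of Section 2.2 |
|---|---|---|
| $\Sigma_c^*\Sigma_c^*[1(3^+),2(0^+),2(2^+)]$ | two bound, at cutoffs of 1.3–1.6 GeV [5]; none certain [6] | at least one bound (Result 1) |
| $\Omega_c^*\Omega_c^*[0(0^+)]$ | 2.1–11.3 [5]; unbound or 20.3 [7] | $\le0.71$ (1.3) |
| $\Omega_c^*\Omega_c^*[0(2^+)]$ | 5.2–11.8 [5]; unbound [7] | unbound |
| $\Omega_c\Omega_c[0(0^+)]$ | 1.1–19.9 [4]; unbound or 8.1 [7] | $\le0.53$ (0.97) |

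The two kinds of bound have a common origin. A singly charmed pair has four interacting light-quark pairs instead of nine, so it must be $9/4$ times heavier to bind as easily. The $\Sigma_c^*$ exceeds this ratio relative to the nucleon, whereas the $\Omega_c^*$ falls short of it relative to the $\Omega$.

Our results are exact within the class (1), but additivity is an approximation to QCD. Quark exchange, which Ref. [7] includes, is not additive. Neither are recoil corrections or differences in baryon size. Two of the lattice inputs also come from pion masses well above the physical one.

The limit on $\Omega_c^*\Omega_c^*$ survives sizable violations of additivity. Consider central potentials, and let the charmed one be both stronger and more spread out than Eq. (2) states:

$$V(r)=\tfrac49\,g\int d^3b\,\rho(b)\,W_J(|\mathbf r-\mathbf b|),\qquad \rho\ge0,\qquad \int d^3b\,\rho=1.$$

The ground state of a central potential is an S wave, and a translation does not change the spectrum. Each translated $\Omega\Omega$ Hamiltonian is therefore at least $-B[\Omega\Omega,J^+]$. Equation (6) gives $B\le\frac49gB[\Omega\Omega,J^+]$ for all $0<g\le9M_\Omega/(4M_{\Omega_c^*})=1.36$. In this whole range the $2^+$ channel stays unbound, and the central $0^+$ limit stays below 1 MeV.

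Result 1 has a smaller margin. Its proof tolerates a uniform weakening of the charmed potentials by about 4% in the first row of Table 2, and 7% in the others. It establishes existence but gives no useful estimate of the depth. We have not constrained the isoscalar $\Xi_c^*\Xi_c^*$ channels, and we have not calculated widths.

The most direct test would be a lattice calculation of $\Omega_c^*\Omega_c^*$ on the ensembles used for $\Omega\Omega$. Additivity predicts a ratio of $4/9$ between the diagonal potentials and a $0^+$ channel at the edge of binding. A binding energy of several MeV in either $\Omega_c^*\Omega_c^*$ channel, at the level of those potentials, would rule out every additive model consistent with the $\Omega\Omega$ data.

## Appendix A: A Binding Criterion from the Scattering Parameters

Let $U(r)=m_NV_{NN}(r)$ decay exponentially and be at most as singular as $1/r$. Assume that $U\ge0$ for $r<r_c$ and $U\le0$ for $r>r_c$. Assume also that $p^2+U$ has no bound state and that $a<0$. For $\lambda>1$ define

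$$c=\frac{\pi^2}8\left(1-\frac1\lambda\right),\qquad \kappa=\frac{c/r_e-1/|a|}{1+c}.\tag{A1}$$

Condition (9) is the statement $\kappa>0$. We show that $p^2+\lambda U$ then has an eigenvalue at or below $-\kappa^2$. All integrals run over $0<r<\infty$.

*The zero-energy solution.* Let $u''=Uu$ with $u(0)=0$ and $u\to u_0=1+r/|a|$. Since there is no bound state, $u>0$ for $r>0$.

The difference $h=u_0-u$ obeys $h''=-Uu$. For $r>r_c$ it is convex and tends to zero, so $h\ge0$ there. For $r<r_c$ it is concave, with $h(0)=1$ and $h(r_c)\ge0$, so again $h\ge0$.

Thus $\phi=u/u_0$ lies between 0 and 1. The effective range formula gives

$$\int(1-\phi^2)\,dr\le\int(u_0^2-u^2)\,dr=\frac{r_e}2.\tag{A2}$$

*The trial function.* Take $\psi=\phi e^{-\kappa r}$, and put $q=1/(r+|a|)$ and $K=\int e^{-2\kappa r}\phi'^2dr$. Writing $\psi=uf$ with $f=e^{-\kappa r}/u_0$ and integrating by parts, we find

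$$\int(\psi'^2+U\psi^2)\,dr=\int u^2f'^2dr=\int(\kappa+q)^2\psi^2dr,\qquad \int\psi'^2dr=K-\kappa^2\int\psi^2dr.$$

Therefore

$$\begin{aligned}
\int(\psi'^2+\lambda U\psi^2+\kappa^2\psi^2)\,dr&=\lambda\int(2\kappa^2+2\kappa q+q^2)\,\psi^2dr-(\lambda-1)K\\
&\le\lambda\left(\kappa+\frac1{|a|}\right)-(\lambda-1)K.
\end{aligned}\tag{A3}$$

The last step uses $\phi\le1$ and $(2\kappa q+q^2)e^{-2\kappa r}=-(qe^{-2\kappa r})'$.

*A lower bound on $K$.* Let $G(z)=\int_z^1\sqrt{1-t^2}\,dt$. The function $\frac\pi4(1-z^2)-G(z)$ vanishes at $z=0$ and $z=1$. Its derivative changes sign once, from positive to negative. Hence $G(z)\le\frac\pi4(1-z^2)$ on $[0,1]$.

The Cauchy–Schwarz inequality and Eq. (A2) now give

$$\sqrt{\frac{Kr_e}2}\ge\int e^{-\kappa r}\phi'\sqrt{1-\phi^2}\,dr=\frac\pi4-\kappa\int e^{-\kappa r}G(\phi)\,dr\ge\frac\pi4\left(1-\frac{\kappa r_e}2\right).$$

Equation (A1) implies $\kappa r_e<1$, so we may square this to obtain

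$$K\ge\frac{\pi^2}{8r_e}(1-\kappa r_e).$$

The right side of Eq. (A3) is then at most $\lambda\,[\kappa+1/|a|-c(1-\kappa r_e)/r_e]$, which vanishes by Eq. (A1). The variational principle completes the proof.

## Appendix B: Spin and Isospin Matrix Elements

Any operator on one quark spin is linear in $1$ and $\boldsymbol\sigma_i$. A spin-3/2 state is symmetric in all three quark spins, whatever their flavors. The three $\boldsymbol\sigma_i$ then have equal matrix elements and sum to $2\mathbf S$, so $\boldsymbol\sigma_i\to\frac23\mathbf S$. For total spin $S$,

$$x=\tfrac49\,\mathbf S_A\cdot\mathbf S_B=\frac{2S(S+1)-15}9.$$

The same argument for the baryon isospin $\mathbf T$ gives $\boldsymbol\tau_i\to\mathbf T$ in $\Sigma_c^*$ and $\boldsymbol\tau_i\to\frac23\mathbf T$ in $\Delta$. Thus $y=[I(I+1)-4]/2$ for $\Sigma_c^*\Sigma_c^*$ and $y=[2I(I+1)-15]/9$ for $\Delta\Delta$. Spin and flavor factorize in these baryons, which gives Eq. (3).

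In $\Lambda_c$ the light pair has zero spin and isospin, so only $v_c$ contributes. For the nucleon, the standard quark model values are

$$\sum_i\boldsymbol\sigma_i\to\boldsymbol\sigma,\qquad \sum_i\boldsymbol\tau_i\to\boldsymbol\tau,\qquad \sum_i\sigma_i^m\tau_i^l\to\tfrac53\sigma^m\tau^l.$$

In ${}^1S_0$, $\boldsymbol\sigma_A\cdot\boldsymbol\sigma_B=-3$ and $\boldsymbol\tau_A\cdot\boldsymbol\tau_B=1$, which gives Eq. (4).

In both $\Omega_c$ and $\Omega_c^*$, the operator $\boldsymbol\sigma_i$ of each strange quark acts as the spin-1 operator $\mathbf j$ of the diquark. The S-wave potential is therefore linear in $\hat x=\mathbf j_A\cdot\mathbf j_B$. By Eq. (2) it equals $\frac49W_0$ at $x=-\frac53$ and $\frac49W_2$ at $x=-\frac13$, so

$$V=\tfrac49W_0+\tfrac13D\left(\hat x+\tfrac53\right).\tag{B1}$$

Within $\Omega_c$ the projection theorem gives $\mathbf j\to\frac43\mathbf S$. The diagonal elements of $\hat x$ in the $J=0$ basis $(\Omega_c\Omega_c,\Omega_c^*\Omega_c^*)$ are then $-\frac43$ and $-\frac53$.

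The same two-dimensional space is spanned by the states with total light spin 0 and 1, on which $\hat x=-2$ and $-1$. The determinant of $\hat x$ is thus 2, and its squared off-diagonal element is $\frac{20}9-2=\frac29$. The sign of that element is a phase convention. Inserting this matrix in Eq. (B1) gives Eq. (13).

## Appendix C: The $\Omega_c^*\Omega_c^*$ Scattering Length

The central fit of Ref. [13] is $W_0=\sum_jC_je^{-r^2/d_j^2}$, with $C_j=(914,305,-112)$ MeV and $d_j=(0.143,0.305,0.949)$ fm. We write

$$U=\tfrac49M_{\Omega_c^*}W_0=\sum_jU_je^{-\alpha_jr^2},$$

where $\alpha_j=d_j^{-2}$ and $U_j=(28.856,\,9.629,\,-3.5359)$ fm$^{-2}$.

Suppose there is no bound state. The Spruch–Rosenberg bound [19] then states that

$$a\le a_t+\int u_t(-u_t''+Uu_t)\,dr$$

for any trial function with $u_t(0)=0$ and $u_t\to r-a_t$.

We take $u_t=r+s\chi$, with $\chi=1-e^{-\beta r^2}$ and $\beta=3$ fm$^{-2}$. Integration by parts gives $a\le I_0+2sI_1+s^2I_2$, where

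$$\begin{aligned}
I_0&=\int Ur^2dr=\frac{\sqrt\pi}4\sum_jU_jd_j^3\\
&=\frac{\sqrt\pi}4(0.0844+0.2732-3.0220)\ \text{fm}=-1.181\ \text{fm},\\[4pt]
I_1&=\int Ur\chi\,dr=\frac12\sum_jU_j\left(\frac1{\alpha_j}-\frac1{\alpha_j+\beta}\right)\\
&=\tfrac12(0.0341+0.1954-2.3242)=-1.047,\\[4pt]
I_2&=\int(\chi'^2+U\chi^2)\,dr\\
&=\frac{\sqrt\pi}2\left[\sqrt{\frac\beta2}+\sum_jU_j\left(\frac1{\sqrt{\alpha_j}}-\frac2{\sqrt{\alpha_j+\beta}}+\frac1{\sqrt{\alpha_j+2\beta}}\right)\right]\\
&=\frac{\sqrt\pi}2(1.2247+0.0100+0.0961-1.1935)\ \text{fm}^{-1}=0.1217\ \text{fm}^{-1}.
\end{aligned}$$

Minimizing over $s$ gives $a\le I_0-I_1^2/I_2\simeq-10.2$ fm, which proves Eq. (10).
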